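\documentclass[11pt,hidelinks]{article}

\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark} \newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\N}{N}

\title{Online matching games in bipartite expanders:\\ a short proof with a single greedy rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bauwens and Zimand proved that lossless expanders have fast online matching. An opponent turns left nodes on and off forever, keeping at most $K$ of them on, and each node that is turned on must be assigned irrevocably to a neighbor. If there are $N$ left nodes of degree~$D$, and sets of at most $K$ of them expand by a factor $\tfrac 2 3 D+2$, then this can be done in time $O(D\log N)$ per operation, with $O(\log N)$ nodes assigned to each right node.

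  We give a short, self-contained proof. The strategy always picks a least occupied neighbor. In each round it also inspects one left node, in cyclic order, and reserves a place for it if a third of its neighbors have been occupied for $N$ rounds. The analysis consists of two counting arguments. It also works for expansion $(\tfrac 1 2+\eps)D+2$.
\end{abstract}

\section{Introduction}

For a set $S$ of left nodes in a bipartite graph, write $\N(S)$ for its set of neighbors. The graph has \emph{$e$-expansion} up to~$K$ if $\#\N(S)\ge e\,\#S$ whenever $\#S\le K$. By Hall's theorem, $1$-expansion is exactly what is needed to match any set of at most $K$ left nodes that is known in advance.

Feldman, Friedman, and Pippenger~\cite{FFP} showed that constant expansion still suffices when the nodes come and go, but their strategy takes exponential time. Bauwens and Zimand~\cite{BZ} obtained time $O(D\log N)$ when the expansion is a large fraction of the left degree~$D$ and a right node may be shared by a few left nodes. This note gives a simpler proof of their theorem.

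\subsection*{Online matching game}

\textbf{Game.}
Requester and Matcher play on a known graph, with parameters $K$ and~$\ell$. The position is a set $M$ of edges, empty at the start. In each \emph{round}, Requester first \emph{retracts} any number of edges from~$M$, leaving fewer than~$K$, and then \emph{requests} a left node~$x$. Matcher answers by adding at most one edge to~$M$. She loses unless $M$ now covers~$x$ and has at most $\ell$ edges at every right node.

\begin{definition*}[\cite{BZ}]
  If Matcher can avoid losing forever, the graph has \emph{online matching up to~$K$ with load~$\ell$}.
\end{definition*}

\begin{theorem}[{\cite[theorem 1.2]{BZ}}]\label{th:main}
  Consider a graph with $N$ left nodes, left degree~$D$, and $(\tfrac 2 3 D+2)$-expansion up to~$K$. It has online matching up to~$K$ with load $O(\log N)$, by a deterministic strategy that spends time $O(D\log N)$, in the worst case, on each request and each retraction.
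\end{theorem}

The model is that of~\cite{BZ}: the graph is given by adjacency lists, the strategy keeps a data structure, and time is counted on a RAM with 1-bit cells. With cells of $\Theta(\log N)$ bits, our strategy takes time $O(D)$ per request and $O(1)$ per retraction.\footnote{
  As in~\cite{BZ}, we may assume $D\le N$, so that names of nodes have $O(\log N)$ bits. If $D>N$, one of the first $N$ neighbors of a newly requested node is unmatched, and it is found in time $O(N\log D)\le O(D\log N)$.
}
Its tables start out filled with zeros, and the graph is not preprocessed. The load is at most $(18+o(1))\log_2 N$.

In~\cite[section 4]{BZ}, the theorem is applied to obtain constant-depth non-blocking connectors with fast path finding. That application uses only the statement above.

\subsection*{Proof ideas}

The only earlier proof that we know is the one in~\cite{BZ}. It has four parts.
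\begin{enumerate}
  \item A polynomial-time strategy with load~$1$. It gives virtual matches to nodes that have many occupied neighbors, and finds these matches through unique neighbors.
  \item A fast strategy that survives $T$ rounds with load $O(\log T)$, proved in a companion paper.
  \item A combination of the two, in which a slow preparation phase periodically extracts an expanding subgraph and restarts the fast strategy on it.
  \item A de-amortization, which alternates between copies of the graph.
\end{enumerate}

We keep the virtual matches, and the way expansion is used to count the nodes that need them and the neighbors left to the others~\cite[lemmas 2.3 and 3.2]{BZ}. None of the four constructions is needed. (In particular, we do not reprove the separate load~$1$ result.) Real and virtual matches are all chosen on one copy of the graph by one rule: take a least occupied neighbor.

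Two points are new. The first is that only neighbors which have been occupied \emph{for the last $N$ rounds} count towards a virtual match. It is then enough to inspect one left node per round. Indeed, the last $N$ inspections all count only right nodes that were occupied at one common moment, $N$ rounds ago, and so expansion bounds the number of virtual matches.

The second is the bound on the load, a variant of the witness arguments known from balls and bins~\cite{ABKU,Cole}. A node that makes a greedy choice had no virtual match, so most of its neighbors were empty recently. If even its least occupied neighbor is crowded, then many other nodes must have joined crowded neighbors recently. We repeat this reasoning to find more and more such nodes, and once there are $K$ of them, we find them in shorter and shorter time intervals. After $O(\log N)$ steps, they are too many for a single round.

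\subsection*{Road map}

Section~\ref{sec:alg} presents the strategy and its runtime, and section~\ref{sec:load} bounds the load. No outside result is used. Appendix~\ref{sec:related} discusses related work.

\section{Fast online matching}\label{sec:alg}

A left node is \emph{on} if $M$ covers it. Matcher also marks some left nodes as \emph{protected}; at the start there are none. A left node that is on or protected has a \emph{seat} at one of its neighbors, and other left nodes have no seat. The \emph{occupancy} of a right node is the number of left nodes seated at it. The right node is \emph{occupied} if this number is positive and \emph{empty} otherwise.

\medskip\noindent
\emph{Greedy rule.}
When a node without a seat becomes on or protected, it takes a seat at a neighbor of smallest occupancy. It stays there until it is neither on nor protected, and then it leaves.

\medskip\noindent
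Number the left nodes $0,\dots,N-1$. Round~$t$ consists of the following three steps, in this order.

\medskip\noindent
\emph{Retractions.}
For each retracted edge $(x,y)$, the node $x$ stops being on.

\medskip\noindent
\emph{Match generation.}
If the requested node $x$ is not yet on, it becomes on, and Matcher adds to~$M$ the edge from $x$ to the right node at which it is seated.

\medskip\noindent
\emph{Inspection.}
Call a right node \emph{old} if it has been occupied without interruption from the end of round $t-N$ until now. Inspect the left node $t\bmod N$. If at least $D/3$ of its neighbors are old, mark it as protected. Otherwise, mark it as unprotected.

\medskip
This is the whole strategy. To avoid boundary cases, imagine rounds $t\le 0$ in which nothing is requested, no node is seated, and inspections find nothing old. Each edge of $M$ corresponds to a seat, so the load is at most the largest occupancy. Also, $M$ has at most one edge at each left node, so we may assume $K\le N$.

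\medskip\noindent
\textbf{Runtime.}
For each left node, store its seat and the two bits ``on'' and ``protected.'' For each right node~$y$, store its occupancy and the round $\tau(y)$ in which it last became occupied. In round~$t$, an occupied node $y$ is old if and only if $t-\tau(y)\ge N$. A retraction changes $O(1)$ entries. A match generation and an inspection together scan at most three adjacency lists.

Since the game is infinite, the time stamps must be kept short. Whenever the inspection in round~$t$ finds an old neighbor~$y$, reset $\tau(y)$ to $t-N$. This does not affect the outcome of later tests. Every non-isolated right node is tested at least once in $N$ rounds, so $0\le t-\tau(y)\le 2N$ at each test of an occupied node. Hence $t$ and the stamps can be stored modulo~$3N$. All entries then have $O(\log N)$ bits, and the runtime in theorem~\ref{th:main} follows.

\section{Logarithmic load}\label{sec:load}

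Fix a graph as in theorem~\ref{th:main} and any play of Requester against the above strategy. There are two lemmas, and each uses the expansion once.

\begin{lemma}\label{lem:few}
  At the end of every round, fewer than $2K$ nodes are seated.
\end{lemma}

\begin{proof}
  We use induction on the round~$t$; the claim is trivial for $t\le 0$. Let $B$ be the set of right nodes that were occupied at the end of round $t-N$. By induction, $\#B<2K$.

  Consider a node that is protected at the end of round~$t$. Its last inspection was in a round~$s$ with $s-N\le t-N<s$. Therefore all nodes that were old at this inspection belong to~$B$, and the node has at most $\tfrac 2 3 D$ neighbors outside~$B$. A set $S$ of $K$ protected nodes would satisfy
  \[
    \#\N(S)\;\le\;\#B+\tfrac 2 3 DK\;<\;(\tfrac 2 3 D+2)K,
  \]
  contrary to expansion. So fewer than $K$ nodes are protected, and at most $K$ nodes are on.
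\end{proof}

The \emph{height} of a seat is the occupancy of its right node just after the seat is taken. For an interval $I$ of rounds, let $c_h(I)$ be the number of \emph{distinct} left nodes that take a seat of height at least~$h$ during~$I$. Let $I^+$ consist of $I$ and the $2N$ rounds before it.

\begin{lemma}\label{lem:witness}
  Let $h\ge 1$ and $1\le k\le K$ be integers. If $c_{h+12}(I)\ge k$, then
  \[
    \textup{(a)}\quad c_h(I^+)\ge 4k
    \qquad\text{and}\qquad
    \textup{(b)}\quad c_h(I)>4k-2K.
  \]
\end{lemma}

\noindent
We first derive the theorem from this lemma.

\begin{proof}[Proof of theorem~\ref{th:main}]
  Let $a=\lceil\log_4 K\rceil$ and $b=\lceil\log_2(1+2Na)\rceil$. We show that all heights, and hence all occupancies, are at most $12(a+b+1)=O(\log N)$.

  Suppose that $c_H(I)\ge 1$ for a single round~$I$ and some $H>12(a+b+1)$. We apply lemma~\ref{lem:witness} a total of $a+b+1$ times. Each application lowers the height by~$12$, so the height stays positive.

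  First apply (a) with $k=1,4,\dots,4^{a-1}$. This gives an interval $I$ of $1+2Na$ rounds with $c_{H-12a}(I)\ge 4^a\ge K$. Enlarge it to exactly $2^b$ rounds.

  Next use (b) with $k=K$. If $c_{h+12}(I)\ge K$, then $c_h(I)>2K$, and so one of the two halves $I'$ of~$I$ has $c_h(I')\ge K$. After $b$ halvings, we have a single round~$I$ with $c_{H-12(a+b)}(I)\ge K$.

  One more application of (b) shows that more than $2K\ge 2$ nodes take a seat in this round. This is impossible, because only the requested node and the inspected node can do so.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:witness}]
  Let $S$ be a set of $k$ nodes counted by $c_{h+12}(I)$. For each $x\in S$, fix a moment, in a round $t_x\in I$, at which $x$ takes a seat of height at least $h+12$.

  \medskip\noindent
  \emph{Many neighbors of $S$ were empty recently.}
  Let $s_x$ be the last round strictly before~$t_x$ in which $x$ was inspected; thus $s_x\ge t_x-N$. This inspection left $x$ unprotected. Otherwise, $x$ would keep its seat until its next inspection, which is not before the last step of round~$t_x$, and it would take no new seat in that round. Hence the set $O_x$ of neighbors of~$x$ that were old at the inspection in round~$s_x$ has size less than $D/3$. By expansion, the set
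  \[
    Y=\N(S)\setminus\bigcup_{x\in S}O_x
    \qquad\text{has size}\qquad
    \#Y\;\ge\;\tfrac 2 3 Dk-\tfrac 1 3 Dk\;=\;\tfrac 1 3 Dk.
  \]

  \noindent
  \emph{Each node of $Y$ has $12$ witnesses.}
  Given $y\in Y$, choose a neighbor $x\in S$, and consider $y$ just before $x$ takes its seat. By the greedy rule, at least $h+11$ nodes are seated at~$y$. List them in order of arrival. The seat of the $i$-th node has height at least~$i$, because the previous $i-1$ nodes were present when it arrived. So the last $12$ nodes have seats of height at least~$h$. Call them \emph{witnesses}. Since $y\notin O_x$, the node $y$ was empty at some moment between the end of round $s_x-N$ and the inspection in round~$s_x$. As $s_x-N\ge t_x-2N$, the witnesses took these seats during~$I^+$.

  \medskip\noindent
  \emph{Counting the witnesses.}
  Each node of $Y$ is adjacent to its $12$ witnesses, and a left node has only $D$ neighbors. So there are at least $12\,\#Y/D\ge 4k$ distinct witnesses, which proves~(a).

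  Each witness holds a seat of height at least~$h$ at some moment during~$I$. If it is not counted by $c_h(I)$, then it took this seat before~$I$, and so it was seated at the end of the round preceding~$I$. By lemma~\ref{lem:few}, there are fewer than $2K$ such nodes. This proves~(b).
\end{proof}

\begin{remark*}
  The proof in~\cite{BZ} uses the fraction $\tfrac 2 3$ to find unique neighbors. Here any fraction above~$\tfrac 1 2$ will do. Suppose the expansion is $(\tfrac 1 2+\eps)D+2$ with $0<\eps<\tfrac 1 2$. Replace the threshold $D/3$ by $(\tfrac 1 2-\eps)D$ and the number $12$ by $\lceil 2/\eps\rceil$. In lemma~\ref{lem:few}, a protected node now has at most $(\tfrac 1 2+\eps)D$ neighbors outside~$B$, which gives the same contradiction. In lemma~\ref{lem:witness}, we get $\#Y\ge 2\eps Dk$, and again at least $4k$ witnesses. Thus theorem~\ref{th:main} holds for such graphs, with load $O(\tfrac 1 \eps\log N)$ and the same runtime.
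\end{remark*}

\appendix

\section{Related work on matching}\label{sec:related}

\textbf{Online matching in expanders.}
Aggarwal et al.~\cite[theorem 2.2.7]{Agg} gave a polynomial-time version of the result of~\cite{FFP} under a stronger expansion assumption, and Dragani\'c and Nenadov~\cite{DN} extended it to route edge-disjoint paths. The idea of reserving neighbors for endangered nodes comes from this line of work and from~\cite{BZ}. In these polynomial-time algorithms, one reservation can endanger further nodes, and the whole cascade is resolved before the next request. Our strategy makes at most one reservation per round. For the game without retractions, a greedy strategy with logarithmic load is due to Musatov, Romashchenko, and Shen~\cite{MRS}.

\bigskip\noindent
\textbf{Balls and bins.}
The least-loaded rule, the height of a ball, and induction over heights are standard tools, see Azar, Broder, Karlin, and Upfal~\cite{ABKU}. Cole et al.~\cite{Cole} use witness trees to handle deletions, when the choices are random and the deletions are fixed in advance. Bansal and Kuszmaul~\cite{BK} show that deletions can make the plain greedy rule perform badly. Haeupler and Paramonov~\cite{HP} keep the load low against an adaptive adversary by resampling earlier assignments, which the game above does not allow.

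\end{document}
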